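# On a Polyakov formula for surfaces of bounded integral curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a closed oriented surface of bounded integral curvature without cusps, for instance the boundary of any convex body, or a polyhedron with a dense set of vertices. With no further assumption, we find the constant term of the heat trace on $X$ and prove a Polyakov formula for the cut-off determinant of the Laplacian. If the curvature has finite logarithmic energy off the diagonal, this gives ${\rm det}\,\Delta$ in closed form. For convex surfaces, that condition is also necessary for the determinant to be nonzero. In genus zero we obtain a variational formula in which all of the curvature moves and varies at once.

## 1. Introduction

Let $X$ be a compact Riemann surface of Euler characteristic $\chi$. Let $m_0$ be a conformal metric of constant curvature $K_0$, with area element $dS_0$, area $A_0$ and distance $d$. We call $m=e^{2u}m_0$, $u\in L^1(X)$, an *Alexandrov metric* if the distribution
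$$\mu=\frac1{2\pi}(\nabla^2u-K_0)\,dS_0$$
is a finite signed measure and $b(x):=\mu(\{x\})>-1$ for all $x$. The curvature measure of $m$ is $-2\pi\mu$. Its atoms $x_k$ are conical points of angles $2\pi(1+b_k)$, where $b_k=b(x_k)$. By theorems of Reshetnyak and Huber, every closed oriented surface of bounded integral curvature without cusps is of this form (see [17]). Polyhedra correspond to finitely supported $\mu$.

Put $dS=e^{2u}dS_0$, $A=\int dS$ and $\bar u=A_0^{-1}\int u\,dS_0$. Let $\Delta^m\ge0$ be the operator in $L^2(dS)$ defined by the Dirichlet form on $H^1(X)$ (cf. [9]). For a polyhedron this is the Friedrichs Laplacian. Since $e^{2u}\in L^p$ for some $p>1$ (Lemmas 4.1 and 4.2), its spectrum $0=\lambda_0<\lambda_1\le\dots$ is discrete.

For genus zero polyhedra, a closed expression for ${\rm det}\,\Delta^m$ was found by Aurell and Salomonson [2] on partly heuristic grounds. Kokotov [10] compared the determinants of two conformally equivalent polyhedra of any genus, using Spreafico's calculation on a cone [16]. Kalvin [7] extended the comparison to curved metrics that are smooth outside finitely many conical points and dilation analytic near them; see also [1]. Kokotov and Korikov [11] derived the variations of the determinant with respect to the positions and angles of the vertices in genus zero, the first of these formulas having been proposed by T. Can. They treated higher genus in [12].

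In another direction, Park, Pfeffer and Sheffield [15] proved a cut-off Polyakov formula for Lipschitz $u$, which excludes conical points. They also raised the question of $u\in H^1$.

Polyhedra and smooth surfaces are both dense among surfaces of bounded integral curvature, so one may look for a formula on this whole class. The cited proofs for conical metrics use a model of the operator near each isolated singularity. No such model exists when the vertices accumulate or the curvature is an arbitrary singular measure.

This paper gives such a formula. Let $z_x$ be a coordinate centred at $x$ in which $m_0=(1+K_0|z_x|^2/4)^{-2}|dz_x|^2$, and write $m=e^{2u_x}|dz_x|^2$. For small $t>0$ define $\rho_t(x)$ by
$$N(x,\rho_t(x))=\tfrac12\log t,\qquad N(x,r):=\log r+\frac1{2\pi}\int_0^{2\pi}u_x(re^{i\vartheta})\,d\vartheta .\tag{1.1}$$
Put
$$\phi_t(x)=\frac{\log t}{2(1+b(x))}-\log\rho_t(x),\qquad a_0=\frac\chi6+\frac1{12}\sum_k\frac{b_k^2}{1+b_k}.\tag{1.2}$$
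Where $m$ is smooth, $\phi_t\to u$ as $t\to0$. With $\gamma$ denoting Euler's constant, introduce the usual proper-time cut-off
$$\log{\rm det}_t\Delta^m=-\int_t^\infty\big({\rm Tr}\,e^{-\tau\Delta^m}-1\big)\frac{d\tau}\tau+\frac A{4\pi t}-(a_0-1)(\log t+\gamma).\tag{1.3}$$

The main result (Theorem 4.3) is that **for every Alexandrov metric**, as $t\to+0$,
$${\rm Tr}\,e^{-t\Delta^m}=\frac A{4\pi t}+a_0+o(1),\tag{1.4}$$
$$\log\frac{{\rm det}_t\Delta^m}A=\log\frac{{\rm det}\,\Delta^{m_0}}{A_0}-\frac\chi6\bar u+\frac16\int_X\phi_t\,d\mu-\sum_k\mathfrak C(b_k)+o(1).\tag{1.5}$$
Here $\mathfrak C$ is the function from [7],
$$\mathfrak C(b)=2\zeta_B'(0;b+1,1,1)-2\zeta_R'(-1)-\frac{b^2\log2}{6(b+1)}-\frac b{12}+\frac12\log(b+1),$$
where $\zeta_B$ is the Barnes double zeta function and $\zeta_R$ is the Riemann zeta function. It is smooth for $b>-1$ and vanishes at $0$, so the series in (1.5) converges absolutely.

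We set ${\rm det}\,\Delta^m=\lim_{t\to+0}{\rm det}_t\Delta^m$ when the limit exists. It then equals $e^{-\zeta'(+0)}$, where $\zeta$ is the spectral zeta function. The derivative is one-sided because $\zeta$ need not be holomorphic at $0$.

Theorem 4.4 computes this limit under a finite energy condition. It also gives necessary and sufficient conditions for the limit to be nonzero when $\mu$ has one sign or has no atoms. Formula (4.18) extends the variational formulas of [11] from finitely many vertices to general curvature measures of finite energy. We do not treat cusps, boundaries, or the Lipschitz factors of [15] whose Laplacian is not a measure.

Smoothing the metric in order to apply the classical formula is an idea used in [10]. The new ingredients are a smoothing at the variable scale $\rho_t$ and an estimate of the resulting error in terms of the total variation of the curvature. The explicit form of $\mathfrak C$ is taken from [7].

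The paper is arranged as follows. Section 2 describes reference surfaces for which (1.4) and (1.5) are known. Section 3 recalls the smooth case in a form that applies to singular metrics. The results are derived in Section 4, except for one estimate, which is justified in Section 5. A technical lemma is proved in Appendices A and B.

## 2. Toy model: a torus with finitely many conical points

Our argument gives (1.4) and (1.5) up to terms that depend only on the conical angles. To identify those terms, we need surfaces with prescribed angles on which both formulas are already known.

Suppose that $m$ is smooth outside finitely many conical points and flat near them. Then (1.4) holds with remainder $O(t)$, see [4]. Theorem 1.1 of [7], written in the coordinates $z_x$, states that
$$\log\frac{{\rm det}\,\Delta^m}A=\log\frac{{\rm det}\,\Delta^{m_0}}{A_0}-\frac\chi6\bar u+\frac16\int_X\phi\,d\mu-\sum_k\mathfrak C(b_k),\tag{2.1}$$
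where $\phi(x)=(1+b(x))^{-1}\lim_{z_x\to0}(u_x-b(x)\log|z_x|)$.

Fix a radial function $\psi\in C_c^\infty(\{0<|z|<1\})$ with $\psi\ge0$ and $\int\psi\,d^2z=1$. Put $\Psi(z)=\int\log^+|w/z|\,\psi(w)\,d^2w$. Then
$$\nabla^2\Psi=2\pi(\psi-\delta_0),\qquad 0\le\Psi(z)\le\log^+(1/|z|),\tag{2.2}$$
and $\Psi+\log|z|$ is constant near $0$.

Let $b_k>-1$ and $\sum|b_k|<\infty$. On a flat torus choose disjoint discs $|z-z_k|<\ell_k$, and put
$$m^{(n)}=\exp\Big(-2\sum_{k\le n}b_k\Psi\big((z-z_k)/\ell_k\big)\Big)|dz|^2 .\tag{2.3}$$
For finite $n$, the support of the corresponding measure $\mu^{(n)}$ has two parts. At the points $z_k$ one has $\phi_t=\phi$ for small $t$. The rest is a compact set near which the metric is smooth, and there $\phi_t\to\phi$ uniformly.

By (2.1) and by (3.1), (3.2) below, each $m^{(n)}$ with finite $n$ therefore satisfies (1.4) and (1.5). Note also that the positive and negative parts of $\mu^{(n)}$ are dominated by those of $\mu^{(\infty)}$.

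## 3. Classical Polyakov formula with a cut-off

Let $e_j$ be real orthonormal eigenfunctions of $\Delta^m$. They lie in $W^{2,p}$ for some $p>1$, and so are continuous. Let $h_t(x)=\sum_je^{-t\lambda_j}e_j(x)^2$ be the diagonal of the heat kernel; it is bounded by Lemma 4.2. Put
$$Y(t)=\int_t^\infty\big({\rm Tr}\,e^{-\tau\Delta^m}-1\big)\frac{d\tau}\tau,$$
$$R_t(m)={\rm Tr}\,e^{-t\Delta^m}-\frac A{4\pi t},\qquad F_t(m)=Y(t)-\frac A{4\pi t}+\log A .$$
Then
$$t\partial_tF_t=1-R_t,\qquad \log\frac{{\rm det}_t\Delta^m}A=-F_t-(a_0-1)(\log t+\gamma),\qquad t\partial_t\log{\rm det}_t\Delta^m=R_t-a_0.\tag{3.1}$$

**Relation to the zeta function.** For $\Re s>1$ we have $\Gamma(s)\zeta(s)=s\int_0^\infty t^{s-1}Y\,dt$. Hence
$$\Gamma(s)\zeta(s)=s\int_1^\infty t^{s-1}Y\,dt+\frac{As}{4\pi(s-1)}+(a_0-1)\Big(\frac1s-\gamma\Big)-s\int_0^1t^{s-1}\log{\rm det}_t\Delta^m\,dt.\tag{3.2}$$
If (1.4) holds, then $\log{\rm det}_t\Delta^m=o(|\log t|)$ by (3.1). Thus $\zeta$ continues meromorphically to $\Re s>0$, and $\zeta(+0)=a_0-1$. Since $1/\Gamma(s)=s+\gamma s^2+\dots$, formula (3.2) also gives
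$$-\zeta'(+0)=\lim_{t\to+0}\log{\rm det}_t\Delta^m$$
whenever this limit exists in $[-\infty,\infty)$.

**Variation of individual eigenvalues.** Let $m$ and $e^{2v}m$ be Alexandrov metrics, and put $m^s=e^{2sv}m$. These are Alexandrov metrics for $s$ in an open interval containing $[0,1]$. Their densities therefore depend analytically on $s\in[0,1]$ as elements of some $L^p$ with $p>1$.

On $H^1(X)/\mathbb C$, with the Dirichlet inner product, consider the forms
$$\int f\bar g\,dS^s-\frac1{A^s}\int f\,dS^s\int\bar g\,dS^s .$$
They define an analytic family of compact positive operators with eigenvalues $1/\lambda_j(s)$, $j\ge1$. By Rellich's theorem ([8], Chapter VII), each $\lambda_j$ is continuous and piecewise analytic. Outside a countable set of $s$, there is an eigenbasis in which
$$\partial_s\lambda_j=-2\lambda_j\int ve_j^2\,dS^s .$$

**Variation of $F_t$.** It follows that
$$\partial_s\int_t^\infty e^{-\tau\lambda_j}\frac{d\tau}\tau=2e^{-t\lambda_j}\int ve_j^2\,dS^s .$$
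Integrate in $s$, sum over $j\ge1$, and use $\partial_sA^s=2\int v\,dS^s$. If $h_t^s$ is bounded uniformly in $s$, Fubini's theorem applies and gives
$$F_t(m^1)-F_t(m^0)=2\int_0^1ds\int_Xv\Big(h_t^s-\frac1{4\pi t}\Big)dS^s.\tag{3.3}$$

For a smooth metric of curvature $K$, one has $h_t-1/(4\pi t)\to K/(12\pi)$ and $R_t=\chi/6+O(t)$, see [13]. Letting $t\to0$ in (3.3) gives the classical Polyakov formula (see [14]):
$$\log\frac{{\rm det}\,\Delta^m}A=\log\frac{{\rm det}\,\Delta^{m_0}}{A_0}-\frac\chi6\bar u+\frac16\int_Xu\,d\mu .\tag{3.4}$$

## 4. Polyakov formula for Alexandrov metrics

**Model metrics on the plane.** Write $\langle z\rangle=\max(1,|z|)$, $D_R=\{|z|<R\}$ and $[\nu]_a=\int\langle w\rangle^{-a}d|\nu|$. Fix $\eta\in(0,1/2)$ and $\Lambda>1$. Let $\mathcal M$ be the set of compactly supported signed measures on $\mathbb C$ with $\nu^-(\mathbb C)\le1-\eta$ and $|\nu|(\mathbb C)\le\Lambda$. For $c\in\mathbb R$ and $\nu\in\mathcal M$ put
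$$U_{c,\nu}(z)=c+\int\ell(z,w)\,d\nu(w),\qquad \ell(z,w)=\log\frac{|z-w|}{\langle w\rangle}.$$
The mean of $U_{c,\nu}$ over the unit circle is $c$.

**Lemma 4.1.** *There is a function $P(c,\nu)$, independent of $\eta$ and $\Lambda$, with the following properties. Here $\alpha=\eta/(1+\Lambda)$, and $C$ depends only on $\eta$, $\Lambda$ and a bound for $|c|$.*

1. *One has $0\le P\le C$, $P(c,0)=1/(4\pi)$, and $\|e^{2U_{c,\nu}}\|_{L^{1+\eta}(D_R)}\le CR^C$ for $R\ge1$. If an Alexandrov metric equals $e^{2U_{c,\nu}}|dz|^2$ on a coordinate disc $D_R$ with $R\ge4$, then*
$$|h_1(0)-P(c,\nu)|\le Ce^{-R^\alpha/C}.$$
2. *If $c_n\to c$ and $\nu_n\to\nu$ vaguely in $\mathcal M$, then $e^{2U_{c_n,\nu_n}}\to e^{2U_{c,\nu}}$ in $L^1_{\rm loc}$ and $P(c_n,\nu_n)\to P(c,\nu)$.*
3. *There is a linear functional $L$ on the measures with $[\nu]_4<\infty$ such that $|L\nu|\le C[\nu]_4$ and*
$$\Big|P(0,\nu)-\frac1{4\pi}-L\nu\Big|\le C\,[\nu]_4\,[\nu]_{1/4}\qquad(\nu\in\mathcal M).$$

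The lemma is proved in Appendices A and B.

**The scale $\rho_t$.** Put $D(x,r)=\{|z_x|<r\}$. Given an Alexandrov metric $m$, compactness allows us to choose $\eta$, $\Lambda$ and a small $r_1$ so that
$$|\mu|(X)\le\Lambda-1,\qquad \mu^-(D(x,2r_1))\le1-2\eta\quad(x\in X).\tag{4.1}$$
Let $\mathcal A$ be the class of metrics satisfying (4.1) with $r_1$ in place of $2r_1$. *In Sections 4 and 5, constants depend only on $X,m_0,\eta,\Lambda,r_1$ unless stated otherwise.* How small the time must be, and the rate of any $o(1)$, may depend on $m$.

Let $g(x,y)$ be the Green function of mean zero, so that $\nabla_x^2g=2\pi(\delta_y-1/A_0)$. Then $u=\bar u+\int g(\cdot,y)\,d\mu(y)$. Up to a rotation,
$$z_x=\frac{z_y-z_y(x)}{1+K_0\overline{z_y(x)}\,z_y/4}.\tag{4.2}$$
Hence $|z_x(y)|=|z_y(x)|\asymp d(x,y)$, and $g(x,y)-\log|z_x(y)|$ is smooth near the diagonal.

For $r\le r_1$ put $g_r(x,y)=g(x,y)+\log^+(r/|z_x(y)|)$, where the last term is zero for $y\notin D(x,r)$. Then $|\nabla_xg_r|\le C/\max(r,d(x,y))$. Jensen's formula gives
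$$N(x,r)=\log r+\bar u+\int g_r(x,y)\,d\mu(y).\tag{4.3}$$
Consequently, for metrics in $\mathcal A$,
$$r\partial_rN=1+\mu(D(x,r))\in[\eta,\Lambda],\qquad |N(x,r)-N(y,r)|\le C\,d(x,y)/r.\tag{4.4}$$
So for small $t$, equation (1.1) has a unique solution $\rho=\rho_t$ in $(0,r_1)$, and $\rho_t\to0$ uniformly.

Taking $r=\max(\rho(x),\rho(y))$ in (4.4), we get
$$\Big|\log\frac{\rho(x)}{\rho(y)}\Big|\le\frac{C\,d(x,y)}{\max(\rho(x),\rho(y))}.\tag{4.5}$$
Thus $\rho$ is $C$-Lipschitz. Moreover, $\rho(x)\asymp\rho(y)$ whenever the closures of $D(x,\rho(x))$ and $D(y,\rho(y))$ meet.

We shall also need
$$\int_X\Big\langle\frac{d(x,y)}{\rho(x)}\Big\rangle^{-4}\frac{dS_0(x)}{\rho(x)^2}\le C\qquad(y\in X).\tag{4.6}$$
Write $d=d(x,y)$. The region $d\le\rho(y)$ is handled by (4.5), and for $d\ge r_1$ the integrand is bounded. In the remaining region, (4.4) with $r=d$ gives
$$\eta\log(d/\rho(y))\le C+\Lambda\log\langle d/\rho(x)\rangle .$$
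There the integrand is at most $d^{-2}\langle d/\rho(x)\rangle^{-2}\le Cd^{-2}(\rho(y)/d)^{2\eta/\Lambda}$. This proves (4.6).

**Lemma 4.2.** *There is $r_2>0$ with the following property. For each metric $m\in\mathcal A$ and each $x\in X$, there is $\nu_x\in\mathcal M$ equal to $\mu$ on $|z_x|<r_2$. Let $\nu_{x,r}$ be its image under division by $r\le r_2/4$, and put $c=N(x,r)-\frac12\log t$. Then, in the coordinate $z=z_x/r$,*
$$t^{-1}m=e^{2U_{c,\nu_{x,r}}}|dz|^2\quad\text{on }D_{r_2/r}.$$
*In particular, uniformly for bounded $c$,*
$$t\,h_t(x)=P(c,\nu_{x,r})+O(r^3).\tag{4.7}$$

*Proof.* In the coordinate $z_x$, the function $\varphi=u_x-\int_{D_{r_1}}\log|\cdot-w|\,d\mu(w)$ is harmonic in $D_{r_1}$. By the Green representation of $u$, it satisfies $|\nabla\varphi|\le C$ on $D_{r_1/2}$.

Take $\omega\in C_c^\infty(D_2)$ equal to $1$ on $D_1$. The function $\omega(z_x/r_2)(\varphi-\varphi(0))$ is the logarithmic potential of a measure carried by $r_2\le|z_x|\le2r_2$, of total variation at most $Cr_2$. Choose $r_2<r_1/4$ with $Cr_2\le\eta$. Let $\nu_x$ be the sum of this measure and $\mu|_{D_{r_1}}$.

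On $D_{r_2}$, the function $u_x$ is the potential of $\nu_x$ plus a constant. After rescaling, averaging over the unit circle identifies the constant as $c$. Now (4.7) follows from Lemma 4.1(1). ∎

**Smoothing of the metric.** Let $T>0$ be small and put $\rho=\rho_T$. Define
$$\Psi_y=\Psi\Big(\frac{z_y}{\rho(y)}\Big),\qquad d\psi_y=\psi\Big(\frac{z_y}{\rho(y)}\Big)\frac{d^2z_y}{\rho(y)^2},\qquad v=\int\Psi_y\,d\mu(y),\qquad m^s=e^{2sv}m .$$
By (2.2), the measure corresponding to $m^s$ is
$$\mu^s=(1-s)\mu+s\mu_T,\qquad \mu_T=\int\psi_y\,d\mu(y).$$
For small $T$, condition (4.1) implies that $m^s\in\mathcal A$ for $0\le s\le1$. The measure $\mu_T$ is smooth, so the metric $m_T:=m^1$ is smooth. Also $v\to0$ in $L^1(dS_0)$ as $T\to0$.

We say that a quantity converges *boundedly* if it is bounded uniformly in $y$ and $T$, and converges for each $y\in X$ as $T\to0$.

By (2.2) and (4.5), the means of $\Psi_{y'}$ over $\partial D(y,\rho(y))$ and with respect to $\psi_y$ are at most $C$. For fixed $y'\ne y$ they vanish when $T$ is small. For $y'=y$ they equal $0$ and $\int\Psi\psi$, respectively. Integrating against $d\mu(y')$, we find that, boundedly,
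$$N^s(y,\rho(y))-\tfrac12\log T\to0,\qquad \int v\,d\psi_y\to b(y)\int\Psi\psi\,d^2z .\tag{4.8}$$

The key property of $m_T$ is the estimate
$$|R_\tau(m_T)-\chi/6|\le C(\tau/T)^{1/8}\qquad(0<\tau\le\theta_0T),\tag{4.9}$$
with a constant $\theta_0>0$. Its justification is given in Section 5.

### 4.1. Derivation of (1.4) and (1.5)

Put $t=\theta T$ with $\theta>0$ fixed, and let $T\to0$. In this subsection, bounded convergence is for fixed $\theta$.

**Comparison of $m$ with $m_T$.** By (4.7) and (4.8), $Th^s_{\theta T}\le C(\theta)$. So (3.3) applies and gives
$$F_t(m_T)-F_t(m)=\int_X J_T(y,\theta)\,d\mu(y),$$
$$J_T(y,\theta)=2\int_0^1ds\int\Psi_y\Big(Th^s_{\theta T}-\frac1{4\pi\theta}\Big)\frac{dS^s}T.$$

Fix $y$ and $s$, and put $r=\rho(y)$, $b=b(y)$. The $|\mu|$-measure of a shrinking punctured disc about $y$ tends to zero. Therefore
$$\nu^s_{y,r}\to\nu^{b,s}:=b\big((1-s)\delta_0+s\psi\,d^2w\big)\quad\text{vaguely}.$$
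By (4.8) and Lemmas 4.1 and 4.2, the density of $dS^s/T$ in the coordinate $z_y/r$ is uniformly bounded in $L^1(D_1)$. It converges in that space to $\exp(2U_{0,\nu^{b,s}})$.

Next fix $a\in D_1$, and let $x$ be the point with $z_y(x)=ra$. By (4.2), $\nu^s_{x,r}$ converges vaguely to the translate of $\nu^{b,s}$ by $-a$.

The difference $g_r(x,\cdot)-g_r(y,\cdot)$ is bounded by $C\langle d(y,\cdot)/r\rangle^{-1}$. In the coordinate $w=z_y/r$, it converges locally uniformly to $\log(\langle w-a\rangle/\langle w\rangle)$. Hence, by (4.3) and (4.8),
$$N^s(x,r)-\tfrac12\log T\to\int\log\frac{\langle w-a\rangle}{\langle w\rangle}\,d\nu^{b,s}(w).$$
By (4.7) and Lemma 4.1(2), $Th^s_{\theta T}(x)$ has a limit that depends only on $b,s,a,\theta$. If $b=0$, this limit is $1/(4\pi\theta)$.

It follows that $J_T(y,\theta)$ converges boundedly to $J(b(y),\theta)$. The function $J$ is the same for all surfaces, and $J(0,\theta)=0$. By dominated convergence,
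$$F_t(m_T)-F_t(m)\to\sum_kb_kJ(b_k,\theta).\tag{4.10}$$

For $\Re\theta>0$ we have $|h^s_{\theta T}|\le h^s_{(\Re\theta)T}$. So the functions $J_T(y,\cdot)$ are holomorphic and locally uniformly bounded in that half-plane. By Vitali's theorem, their $\theta$-derivatives also converge boundedly. Using (3.1) and (4.9), we obtain for $\theta\le\theta_0$
$$R_t(m)=\frac\chi6+\sum_kq(b_k,\theta)+O(\theta^{1/8})+o(1),\qquad q(b,\theta)=b\,\theta\,\partial_\theta J(b,\theta).\tag{4.11}$$

**The classical formula for $m_T$.** By (3.1) and (4.9),
$$\log{\rm det}_t\Delta^{m_T}=\log{\rm det}\,\Delta^{m_T}+O(\theta^{1/8}).\tag{4.12}$$
To apply (3.4) to $m_T$, we must evaluate $\int(u+v)\,d\mu_T$.

By (4.4), $r\partial_rN(y,r)\to1+b(y)$ as $r\to0$. This has two consequences. First, $\phi_{\theta T}-\phi_T\to0$ boundedly. Second, for $z\in{\rm supp}\,\psi$,
$$N(y,|z|\rho(y))-\tfrac12\log T\to(1+b(y))\log|z|$$
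boundedly. Since $\psi$ is radial and $u_y-u=O(|z_y|^2)$, it follows that, boundedly,
$$\int u\,d\psi_y-\phi_t(y)-\frac{b(y)\log T}{2(1+b(y))}\to b(y)\int\psi\log|z|\,d^2z.\tag{4.13}$$
Put $c_\psi=\int(\Psi+\log|z|)\psi\,d^2z$. Integrating (4.13) and the second relation in (4.8) against $d\mu(y)$ gives
$$\int(u+v)\,d\mu_T=\int\phi_t\,d\mu+\sum_k\Big(\frac{b_k^2\log T}{2(1+b_k)}+c_\psi b_k^2\Big)+o(1).\tag{4.14}$$

Now combine (3.1), (4.10), (4.12), (3.4) and (4.14). The terms containing $\log T$ cancel, and we get
$$\log\frac{{\rm det}_t\Delta^m}A-\log\frac{{\rm det}\,\Delta^{m_0}}{A_0}+\frac\chi6\bar u-\frac16\int\phi_t\,d\mu=\sum_k\tilde q(b_k,\theta)+O(\theta^{1/8})+o(1),\tag{4.15}$$
where
$$\tilde q(b,\theta)=bJ(b,\theta)+\frac{c_\psi b^2}6-\frac{b^2(\log\theta+\gamma)}{12(1+b)}.$$
The series in (4.11) and (4.15) converge absolutely, since their terms are bounded by $C(\theta)|b_k|$.

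**Identification of the angular terms.** Apply (4.11) and (4.15) to the tori (2.3), built from the same numbers $b_k$. By the last remark of Section 2, these tori satisfy (4.1) with parameters independent of $n$. They also satisfy (1.4) and (1.5). Letting $T\to0$, we obtain for small $\theta$
$$\Big|\sum_{k\le n}\Big(q(b_k,\theta)-\frac{b_k^2}{12(1+b_k)}\Big)\Big|+\Big|\sum_{k\le n}\big(\tilde q(b_k,\theta)+\mathfrak C(b_k)\big)\Big|\le C'\theta^{1/8},$$
with $C'$ independent of $n$.

Let $n\to\infty$ and substitute into (4.11) and (4.15) for $m$. The upper limits of the absolute errors in (1.4) and (1.5) are then $O(\theta^{1/8})$. These upper limits do not depend on $\theta$, so they vanish. We have proved the following.

**Theorem 4.3.** *Formulas (1.4) and (1.5) hold for every Alexandrov metric on a compact Riemann surface.*

### 4.2. Derivation of ${\rm det}\,\Delta^m$

Put
$$I(\mu)=\iint_{x\ne y}\log^+\frac1{d(x,y)}\,d|\mu|(x)\,d|\mu|(y),\qquad g^{\rm reg}(x)=\lim_{y\to x}\big(g(x,y)-\log d(x,y)\big).$$

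**Theorem 4.4.** *Let $m$ be an Alexandrov metric.*

1. *If $I(\mu)<\infty$, then ${\rm det}\,\Delta^m$ exists, is positive, and is given by (2.1) with*
$$\phi(x)=\frac1{1+b(x)}\Big(\bar u+b(x)g^{\rm reg}(x)+\int_{y\ne x}g(x,y)\,d\mu(y)\Big).\tag{4.16}$$
2. *If $\mu$ has one sign, as it does on a convex surface, and $I(\mu)=\infty$, then ${\rm det}\,\Delta^m=0$.*
3. *Suppose that $\mu$ has no atoms. If $u\notin H^1(X)$, then ${\rm det}\,\Delta^m=0$. If $u\in H^1(X)$, then*
$$\log\frac{{\rm det}\,\Delta^m}A=\log\frac{{\rm det}\,\Delta^{m_0}}{A_0}-\frac1{12\pi}\int_X\big(|\nabla u|^2+2K_0u\big)dS_0 .$$

*Proof.* By (4.3), $\phi_t(x)$ is given by (4.16) with $g_{\rho_t(x)}$ in place of $g$ under the integral. As $t\downarrow0$, these kernels decrease to $g$ and are bounded above by a constant. Also $\eta\le1+b\le\Lambda$. Statements (1) and (2) now follow from (1.5) by dominated and monotone convergence, respectively.

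Suppose that $\mu$ has no atoms. By (4.14),
$$2\pi\int\phi_T\,d\mu=-\int\big(|\nabla(u+v)|^2+K_0u\big)dS_0+o(1).$$
Since $u+v\to u$ in $L^1$, the right-hand side tends to $-\infty$ if $u\notin H^1$.

Now let $u\in H^1$ and put $u^*(y)=\int u\,d\psi_y$. By (4.13), $\int\phi_T\,d\mu=\int u^*d\mu+o(1)$. Since $\rho$ is $C$-Lipschitz, the density $d\psi_y/dS_0$ has $y$-gradient at most $C\rho(y)^{-3}$. In particular, $u^*$ is Lipschitz.

Subtract from $u$ its mean over $D(y,\rho(y))$ and apply the Poincaré inequality. This gives, almost everywhere,
$$|\nabla u^*(y)|\le C\rho(y)^{-2}\int_{D(y,\rho(y))}|\nabla u|\,dS_0 .$$
By the Hardy–Littlewood maximal theorem, $u^*$ is bounded in $H^1$ as $T\to0$. It converges to $u$ at Lebesgue points, and hence weakly in $H^1$. Therefore
$$2\pi\int u^*d\mu=-\int(\nabla u^*\cdot\nabla u+K_0u^*)\,dS_0\to-\int(|\nabla u|^2+K_0u)\,dS_0 .$$
Substitution into (1.5) proves (3). ∎

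Case (2) does occur. Take the sphere with vertices $z_k=\exp(-e^k)$ and $b_k=-4/((k+1)(k+2))$, $k\ge1$. Then $I(\mu)=\infty$, so $\zeta'(+0)=+\infty$.

### 4.3. Derivation of the infinitesimal formula in genus zero

Let $X$ be the sphere. Place $z=\infty$ at a point where the potential of $|\mu|$ is finite. Then $\int\log\langle w\rangle\,d|\mu|<\infty$, $\mu(\mathbb C)=-2$, and
$$m=\exp\Big(\kappa+2\int\log|z-w|\,d\mu(w)\Big)|dz|^2,\qquad\kappa\in\mathbb R .$$
Assume that $I(\mu)<\infty$.

Take $m_0=e^{2\sigma}|dz|^2$ with $\sigma=\log(2/(1+|z|^2))$. Then $A_0=4\pi$ and $\log{\rm det}\,\Delta^{m_0}=\frac12-4\zeta_R'(-1)$, see [14]. The Green function is $g=\log|z-w|+\frac12(\sigma(z)+\sigma(w))+{\rm const}$. Formula (4.16) and direct integration give
$$\phi(z)=\frac{\kappa/2+\int_{w\ne z}\log|z-w|\,d\mu(w)}{1+b(z)}-\sigma(z),\qquad \bar u=\frac\kappa2+1-2\log2-\frac12\int\sigma\,d\mu .$$
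Theorem 4.4(1) therefore becomes
$$\log\frac{{\rm det}\,\Delta^m}A=\frac16\iint_{z\ne w}\frac{\log|z-w|}{1+b(z)}\,d\mu(z)\,d\mu(w)-\sum_k\mathfrak C(b_k)-a_0\kappa+\mathbf c,\tag{4.17}$$
with $\mathbf c=\frac16-4\zeta_R'(-1)-\frac43\log2-\log\pi$. This extends the Aurell–Salomonson formula to all such $\mu$.

Let $V:\mathbb C\to\mathbb C$ be Lipschitz, and let $a$ be a bounded real Borel function with $\int a\,d\mu=0$. Deform $m$ by replacing $\kappa$ with $\kappa+s\dot\kappa$, and $\mu$ with the image of $(1+sa)\mu$ under $z\mapsto z+sV(z)$.

For small real $s$ this map is bi-Lipschitz, so the assumptions above are preserved. Pull the double integral in (4.17) back to $\mu\otimes\mu$. The $s$-derivative of its integrand is $O(1+|\log|z-w||)$, and the derivatives of the terms of the series are $O(|b_k|)$. We may thus differentiate under the integral and the sums, which gives the following result.

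**Theorem 4.5.** *If $I(\mu)<\infty$, then along the above deformation*
$$\begin{aligned}\frac d{ds}\Big|_{s=0}\log\frac{{\rm det}\,\Delta}A={}&\frac16\iint_{z\ne w}\Big[\Re\frac{V(z)-V(w)}{z-w}+\Big(\frac{a(z)}{1+b(z)}+a(w)\Big)\log|z-w|\Big]\frac{d\mu(z)\,d\mu(w)}{1+b(z)}\\&-\sum_ka(z_k)\,b_k\Big[\mathfrak C'(b_k)+\frac{\kappa\,b_k(b_k+2)}{12(1+b_k)^2}\Big]-a_0\dot\kappa .\end{aligned}\tag{4.18}$$

**Remark.** For a polyhedron, the values $V(z_k)$ are arbitrary and $a(z_k)=\dot b_k/b_k$. So (4.18) contains the variations in positions, angles and scale studied in [11], with the angular part expressed through $\mathfrak C$. For example, with $\beta_k=2\pi(1+b_k)$, it gives Can's formula
$$\partial_{z_i}\log\frac{{\rm det}\,\Delta}A=\frac\pi6\sum_{j\ne i}\frac{b_ib_j}{z_i-z_j}\Big(\frac1{\beta_i}+\frac1{\beta_j}\Big).$$
As a check of the constant, $\mathfrak C(-\frac12)=-\zeta_R'(-1)-\frac16\log2+\frac1{24}$ by [7]. Hence $\exp(\mathbf c-4\mathfrak C(-\frac12))=2^{-2/3}\pi^{-1}$, which is the constant found in [11] for the tetrahedron with four angles $\pi$.

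## 5. Justification of formula (4.9)

The standard pointwise remainder in the heat expansion does not suffice, because the area of $T^{-1}m_T$ tends to infinity. We need an error proportional to the amount of nearby curvature. Lemma 4.1(3) provides it.

**Estimates of the smoothed curvature.** Keep $\rho=\rho_T$ for the scale of the original metric, and put
$$n(x)=\rho(x)^2+\int\Big\langle\frac{d(x,y)}{\rho(x)}\Big\rangle^{-4}d|\mu|(y).$$
Then $n\le C$, and (4.6) gives
$$\int_Xn\,\rho^{-2}\,dS_0\le C.\tag{5.1}$$

Fix $x$, and write $\rho=\rho(x)$, $n=n(x)$, $z=z_x$. In the rest of this section, $N$, $\nu_x$ and $h_\tau$ refer to $m_T$. Let $f(z)\,d^2z$ be the local expression of $\mu_T$.

If ${\rm supp}\,\psi_y$ meets $\{|z|\le\rho\}$, then $\rho(y)\asymp\rho$ and $d(x,y)\le C\rho$ by (4.5). Therefore
$$|f|+\rho|\nabla f|\le Cn\rho^{-2}\qquad(|z|\le\rho).\tag{5.2}$$

For any $y$ and any $y'\in{\rm supp}\,\psi_y$, estimate (4.5) gives $d(y,y')\le C\rho(y')\le C(\rho+d(x,y'))$. Hence $\langle d(x,y)/\rho\rangle\le C\langle d(x,y')/\rho\rangle$. It follows that
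$$\int\langle z/\rho\rangle^{-4}d|\nu_x|(z)\le Cn,\tag{5.3}$$
where the region $|z|\ge r_2$ contributes only $O(\rho^4)$.

**Rescaling.** Put $\epsilon=(\tau/T)^{1/2}$ and $\tilde u=u+v$. By (5.2),
$$N(x,r)=\log r+\tilde u(x)+O(r^2/\rho^2)\qquad(r\le\rho).$$
By (4.8), $N(x,\rho)=\frac12\log T+O(1)$. So if $\epsilon^2\le\theta_0$ with $\theta_0$ small enough, there is $r\le\rho$ such that
$$N(x,r)=\tfrac12\log\tau,\qquad r\asymp\epsilon\rho,\qquad r^2e^{2\tilde u(x)}=\tau\big(1+O(\epsilon^2)\big).\tag{5.4}$$

Let $\nu=\nu_{x,r}$ and $\nu_0=r^2f(0)\,d^2w$. We estimate the weighted norms by using (5.2) on $|z|\le\rho$. On $|z|>\rho$ we use $\langle z/r\rangle=(\rho/r)\langle z/\rho\rangle$, together with (5.3) or the bound $|\nu|(\mathbb C)\le\Lambda$. This gives
$$[\nu]_4\le C\epsilon^2n,\qquad [\nu-\nu_0]_4\le C\epsilon^3n,\qquad [\nu]_{1/4}\le C\epsilon^{1/4}.$$

Put $\varkappa=L(d^2w)$, and note that $r^3\le C\epsilon^3n$. By (4.7) and Lemma 4.1(3),
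$$\tau h_\tau(x)=\frac1{4\pi}+\varkappa r^2f(0)+O(\epsilon^{9/4}n).$$
Multiply by $\tau^{-1}e^{2\tilde u(x)}$ and use (5.2) and (5.4). The result is
$$\Big(h_\tau(x)-\frac1{4\pi\tau}\Big)e^{2\tilde u(x)}=\varkappa\,\frac{d\mu_T}{dS_0}(x)+O\big(\epsilon^{1/4}n\rho^{-2}\big).$$

**Integration.** By (5.1) and the equality $\mu_T(X)=-\chi$,
$$R_\tau(m_T)=-\varkappa\chi+O(\epsilon^{1/4}).$$
Since $m_T$ is smooth, letting $\tau\to0$ with $T$ fixed shows that $-\varkappa\chi=\chi/6$. This proves (4.9).

## Appendix A. Proof of Lemma 4.1, statements (1) and (2)

We use two standard devices: Jensen's inequality for exponentials of potentials, as in [3], and the exponential weights of Combes and Thomas [6]. Decay estimates with a scale adapted to a planar weight appear in [5].

**Estimates of the weight.** Write $U=U_{c,\nu}$. Since $\langle w\rangle\le\langle z\rangle+|z-w|$, we have
$$-\log\Big(1+\frac{\langle z\rangle}{|z-w|}\Big)\le\ell(z,w)\le\log(2\langle z\rangle).\tag{A.1}$$
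Thus, on $D_R$,
$$U\le c+\Lambda\log(2R)+\int\log^+\frac1{|z-w|}\,d\nu^-(w).$$
Since $(1+\eta)(1-\eta)<1$, Jensen's inequality gives $\|e^{2U}\|_{L^{1+\eta}(D_R)}\le CR^C$.

Considering $|w|<2R$ and $|w|\ge2R$ separately, we also get
$$\|\ell(\cdot,w)\|_{L^p(D_R)}\le C_pR^4\langle w\rangle^{-1}\qquad(1\le p<\infty).\tag{A.2}$$

Next we prove that, for $R\ge2$,
$$\int_{D_{R/2}}\langle z\rangle^{2\alpha-2}|f|^2\,d^2z\le C\int_{D_R}\big(|\nabla f|^2+e^{2U}|f|^2\big)\,d^2z.\tag{A.3}$$
For $a\in D_{R/2}$, let $B\subset D_R$ be the disc with centre $a$ and radius $r=\frac12\langle a\rangle^{1-\alpha}$. By (A.1), on $B$,
$$U(z)\ge-C-(1-\eta+\Lambda\alpha)\log\langle a\rangle-\int\log^+\frac r{|z-w|}\,d\nu^+(w).$$
The mean of the last integral over $B$ is at most $\Lambda/2$. Also $1-\eta+\Lambda\alpha=1-\alpha$. Hence $re^U\ge1/C$ on at least half of $B$.

The Poincaré inequality now gives
$$r^{-2}\int_B|f|^2\le C\int_B(|\nabla f|^2+e^{2U}|f|^2).$$
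Summing over a Besicovitch cover of $D_{R/2}$ by such discs proves (A.3).

**A formula for the heat kernel.** Let $M$ be a closed surface or a bounded plane domain, with a conformal metric whose positive density is in $L^p$ for some $p>1$. Assume that $M$ contains a coordinate disc $D_R$, $R\ge4$, on which the metric is $e^{2U}|dz|^2$. Let $\mathcal H$ be $H^1(M)$ in the first case and $H^1_0(M)$ in the second. Put
$$Q_\lambda(f,g)=\int\nabla f\cdot\nabla g+\lambda\int fg\,dS,\qquad \|f\|^2=Q_1(f,\bar f).$$
Let $\mathscr C$ be the boundary of $\{|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$, oriented upwards. For $\lambda\in\mathscr C$,
$$|Q_\lambda(f,\bar f)|\ge\cos(3\pi/8)\,\|f\|^2 .$$

Put $\Phi_\lambda=\psi-\frac\lambda{2\pi}\Psi e^{2U}$. This function is supported in $D_1$ and is $O(|\lambda|)$ in $L^{1+\eta/2}$. By (A.3) and the Sobolev inequality, $|\int\Phi_\lambda f\,d^2z|\le C|\lambda|\|f\|$. So there is a unique $G_\lambda\in\mathcal H$ with
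$$Q_\lambda(G_\lambda,f)=\int\Phi_\lambda f\,d^2z\quad(f\in\mathcal H),\qquad \|G_\lambda\|\le C|\lambda| .$$

By (2.2), the eigenfunctions on $M$ satisfy $e_j(0)=\int\Phi_{-\lambda_j}e_j\,d^2z$. On the other hand,
$$\int\Phi_\lambda G_\lambda\,d^2z=\sum_j\frac{\big(\int\Phi_\lambda e_j\,d^2z\big)^2}{\lambda+\lambda_j},$$
and the sum of the absolute values of the terms is $O(|\lambda|^2)$ on $\mathscr C$. Taking residues term by term, we obtain
$$P_M:=h_1(0)=\frac1{2\pi i}\int_{\mathscr C}e^\lambda\Big(\int\Phi_\lambda G_\lambda\,d^2z\Big)d\lambda.\tag{A.4}$$
In particular, $0\le P_M\le C$. For $M=D_R$ we write $P_R(c,\nu)$.

**Locality.** Let $W=\exp(\varepsilon\min(\langle z\rangle,R/2)^\alpha)$, extended by a constant to the rest of $M$. Put $k=WG_\lambda$. The gradient of $\log W$ vanishes outside $D_{R/2}$ and is at most $\varepsilon\langle z\rangle^{\alpha-1}$. So (A.3) gives
$$\int\Phi_\lambda W\bar k\,d^2z=Q_\lambda(W^{-1}k,W\bar k)=Q_\lambda(k,\bar k)+O(\varepsilon)\|k\|^2 .$$
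For a small fixed $\varepsilon$, it follows that $\|k\|\le C|\lambda|$.

Take $\omega\in C_c^\infty(D_{R/2})$ with $\omega=1$ on $D_{R/4}$, $0\le\omega\le1$ and $|\nabla\omega|\le C/R$. Using (A.3) again, we find
$$\|(1-\omega)G_\lambda\|\le C|\lambda|e^{-R^\alpha/C}.$$
Let $G'_\lambda$ be the solution for $D_R$, extended by zero. Then $Q_\lambda(G_\lambda-G'_\lambda,f)=0$ for all $f\in H_0^1(D_R)$. Hence
$$\int\Phi_\lambda(G_\lambda-G_\lambda')\,d^2z=Q_\lambda\big(G_\lambda-G'_\lambda,(1-\omega)G_\lambda\big)=O\big(|\lambda|^2e^{-R^\alpha/C}\big).$$
By (A.4),
$$|P_M-P_R|\le Ce^{-R^\alpha/C}.\tag{A.5}$$
Taking larger discs for $M$ shows that $P=\lim_{R\to\infty}P_R$ exists, with the same error bound. For $\nu=0$ the limit is the Euclidean value $1/(4\pi)$. This proves (1).

**Continuity.** The map $w\mapsto\ell(\cdot,w)\in L^1(D_R)$ is continuous, and it vanishes at infinity by (A.2). Therefore vague convergence in $\mathcal M$ implies $U_{c_n,\nu_n}\to U$ in $L^1(D_R)$.

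The densities are bounded in $L^{1+\eta}(D_R)$, so they converge in $L^{1+\eta/2}(D_R)$. Then $Q_\lambda$ and $\Phi_\lambda$ converge in norm, as a form and a functional on $H^1_0(D_R)$. By (A.4), $P_R(c_n,\nu_n)\to P_R(c,\nu)$. Together with (A.5), this proves (2). ∎

## Appendix B. Proof of Lemma 4.1, statement (3)

Write $P(\nu)=P(0,\nu)$.

**Metrics that are flat near the origin.** We first show that
$$|P(\nu)-1/(4\pi)|\le Ce^{-R^\alpha/C}\quad\text{if $\nu$ is carried by }\{\langle w\rangle\ge R\}.\tag{B.1}$$
Since $P$ is bounded, we may assume $R\ge64\Lambda$. Then $U$ is harmonic in $D_R$, $U(0)=0$, and $|\nabla U|\le2\Lambda/R$ on $D_{R/2}$.

Write $e^U=|\xi'|$ with $\xi$ holomorphic, $\xi(0)=0$ and $\xi'(0)=1$. On $D_{R'}$, where $R'=R/(8\Lambda)$, we have $|\log\xi'|\le1/4$, and so $|\xi'-1|<1/2$. Thus $\xi$ maps $(D_{R'},e^{2U}|dz|^2)$ isometrically onto a bounded Euclidean domain containing $D_{R'/2}$. Applying (A.5) on both sides of this isometry proves (B.1).

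**Derivatives with respect to the measure.** Let $\nu\in\mathcal M$, and let $\sigma_1,\sigma_2$ be compactly supported measures of total variation at most $1$. On the square $|s_1|,|s_2|\le\eta/4$ put
$$f_R(s)=P_R(0,\nu+s_1\sigma_1+s_2\sigma_2),\qquad f=\lim_{R\to\infty}f_R .$$
The previous estimates apply there with $\eta/2$ and $\Lambda+1$ in place of $\eta$ and $\Lambda$.

Differentiation in $s_i$ multiplies $e^{2U}$ by $2\int\ell(\cdot,w)\,d\sigma_i(w)$. By (A.2), this factor is $O(R^4[\sigma_i]_1)$ in every $L^p(D_R)$ with $p<\infty$. By the Hölder and Sobolev inequalities, $Q_\lambda$ and $\Phi_\lambda$ therefore depend smoothly on $s$ on the space $H_0^1(D_R)$ with the Dirichlet norm. Their derivatives of order $(j_1,j_2)\neq(0,0)$ are
$$O\big(|\lambda|R^C[\sigma_1]_1^{j_1}[\sigma_2]_1^{j_2}\big).$$
The inverse of $Q_\lambda$ is uniformly bounded in the same norm. Differentiating (A.4), we get
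$$\|f_R\|_{C^4}\le CR^C,\qquad |\partial_1\partial_2f_R|\le CR^C[\sigma_2]_1 .\tag{B.2}$$

We use the interpolation inequality
$$\|k\|_{C^j}\le C\|k\|_{C^0}^{1/(j+1)}\|k\|_{C^{j+1}}^{j/(j+1)} .$$
With (A.5) and (B.2), it shows that $\|f_{2R}-f_R\|_{C^3}$ decays faster than any power of $R$. The geometric mean of this bound and the second bound in (B.2) gives
$$|\partial_1\partial_2(f_{2R}-f_R)|\le CR^{-1}[\sigma_2]_1^{1/2}.$$
Summing over $R=4,8,16,\dots$, we obtain
$$\|f\|_{C^3}\le C,\qquad|\partial_1\partial_2f|\le C[\sigma_2]_1^{1/2}.\tag{B.3}$$
In particular, the directional derivatives $\partial_{\sigma_1}P$ and $\partial_{\sigma_1}\partial_{\sigma_2}P$ exist. They are linear in each direction, being limits of the corresponding derivatives of $P_R$.

Suppose now that $\nu,\sigma_1,\sigma_2$ are carried by $\{\langle w\rangle\ge R\}$, with $R\ge1$. Interpolating between (B.1) and (B.3) gives $\|f-1/(4\pi)\|_{C^2}\le CR^{-8}$. One more geometric mean with (B.3) yields
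$$|\partial_{\sigma_1}P(\nu)|\le CR^{-4},\qquad|\partial_{\sigma_1}\partial_{\sigma_2}P(\nu)|\le CR^{-4}[\sigma_2]_1^{1/4}.\tag{B.4}$$

**Summation over annuli.** Let $\nu_j$ be the restriction of $\nu$ to $\{2^j\le\langle w\rangle<2^{j+1}\}$, $j\ge0$, and put $v_j=|\nu_j|(\mathbb C)$. Define $L\nu=\partial_\nu P(0)$. By (B.4),
$$|L\nu|\le C\sum_j2^{-4j}v_j\le C[\nu]_4 .$$
So $L$ extends by continuity to all measures with $[\nu]_4<\infty$.

For $\nu\in\mathcal M$ put $\nu_{j,s}=s\nu_j+\sum_{k>j}\nu_k$. Adding the annuli one at a time, starting from the outermost, we get
$$P(\nu)-P(0)-L\nu=\sum_j\int_0^1\big[\partial_{\nu_j}P(\nu_{j,s})-\partial_{\nu_j}P(0)\big]ds=\sum_j\int_0^1\!\!\int_0^1\partial_{\nu_j}\partial_{\nu_{j,s}}P(s'\nu_{j,s})\,ds'\,ds .$$
In the $j$-th term, $s'\nu_{j,s}\in\mathcal M$ and all measures are carried by $\{\langle w\rangle\ge2^j\}$. By (B.4) and bilinearity, the absolute value of the right-hand side is at most
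$$C\sum_j2^{-4j}v_j\sum_{k\ge j}2^{-k/4}v_k\le C\,[\nu]_4\,[\nu]_{1/4}.$$
This completes the proof of Lemma 4.1. ∎
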